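# The computational capacity of maps of the annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rojas and Yampolsky measure the computational power of a dynamical system by the languages that can be read off one of its orbits. They proved that almost every logistic map computes only polynomial-time languages. We show that this tameness ends in dimension two. We construct a $C^2$-open set of maps of the annulus, subject to no symmetry or other constraint, every one of which computes an NP-hard language. In an algebraic family, this language is NP-complete for almost every parameter in an open set, and polynomial-time computability is typical there if and only if $\mathrm{NP}\subseteq\mathrm{BPP}$. When the queries are regular expressions, every map in the open set computes the complement of the halting set, through an encoding that does not depend on the map.

## 1. Introduction

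It has been known since the work of Moore [Mo91] that a smooth dynamical system can simulate a Turing machine. On a compact phase space the tape is usually stored in the digits of a coordinate. The standard constructions then depend on exact identities: the map that writes a digit must be precisely undone by the map that reads it. A small change in the equations breaks these identities. This suggests that difficult computation is exceptional, and that a system picked at random is computationally tame.

Rojas and Yampolsky [RY] made this expectation precise. They record an orbit through a finite partition and ask which words appear in the record. In the logistic family they found Turing complete parameters, but proved that almost every parameter computes only polynomial-time languages. They ask, for families of dynamical systems in general, how common polynomial-time computability and universality are. They also ask whether complex languages can occur with positive measure, or throughout an open region.

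We show that they can, already on a surface. NP-hardness holds on an open set of maps, in the framework of [RY]. Undecidability holds on the same open set when a query is allowed to be a regular expression. In both cases the perturbations are arbitrary and of a fixed size, independent of the length of the computation.

Both proofs study the set of all points compatible with a finite observation, which we call a *cloud*. In the first, a well-chosen observation splits the cloud in two and brings the halves back together with a prescribed, exponentially small displacement. After $n$ repetitions the cloud is a picture of all subset sums of $n$ numbers. The errors caused by the perturbation are cancelled by feedback in the choice of the observation.

In the second proof, a stack is stored in the relative positions of many points of the cloud. A perturbation moves these points together. It therefore nearly preserves the ratios of their distances, however deep the stack is.

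## 2. Preliminaries

### Dynamical systems as computers

We follow [RY]. Fix a map $F$, a marked point, and a finite partition $(B_\omega)$ of the phase space, indexed by letters $\omega$. The *itinerary* of a point is the sequence of letters of the atoms it visits. A word *occurs* if it is a subword of the itinerary of the marked point. An *observer* $\mathcal W$ is a polynomial-time map $n\mapsto w_n$ from integers to words. It defines the language
$$S_{\mathcal W}=\{n:\ w_n\text{ occurs}\}.$$

We also use a more general kind of query.

**Definition 2.1.** A *pattern observer* $\mathcal R$ is a polynomial-time map $n\mapsto R_n$ from integers to regular expressions. It defines the language
$$S_{\mathcal R}=\{n:\ \text{every word matching }R_n\text{ occurs}\}.$$

If each $R_n$ is a single word, this is the previous definition. Observers of both kinds are chosen independently of $F$. We write $H$ for the set of indices of Turing machines that halt on the empty input.

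### Oracles

As in [RY], algorithms have oracle access to the system. An oracle for a parameter $a\in\mathbb R^D$ returns, at cost $k$, a dyadic point within $2^{-k}$ of $a$. An oracle for a map $F$ does the same for $F(p)$ at any dyadic point $p$.

A set is *NP-hard relative to* $F$, or to $a$, if a polynomial-time oracle machine many-one reduces SUBSET SUM to it, with every such oracle. It is *NP-complete relative to* $a$ if it is also accepted by a nondeterministic polynomial-time machine with oracle $a$.

### Annulus computers

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbb A=\mathbb T\times[-2000,2000]$, with coordinates $(\theta,x)$ and the maximum norm. For integers $m,d$, consider the family
$$F_a(\theta,x)=\big(m\theta+p_a(\theta,x),\ q_a(\theta,x)\big).\tag{2.1}$$
Here $p_a$ and $q_a$ are arbitrary linear combinations of $x^j\cos2\pi k\theta$ and $x^j\sin2\pi k\theta$ with $0\le j,k\le d$. The parameter $a\in\mathbb R^D$ is the vector of all the coefficients.

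## 3. Main results

**Theorem 3.1 (Robust hardness).** *There exist a finite partition of $\mathbb A$ into semialgebraic sets defined over $\mathbb Q$, an observer $\mathcal W$, a pattern observer $\mathcal R$, and a nonempty open set $\mathcal U\subset C^2(\mathbb A,\mathbb A)$ with the following properties. For every $F\in\mathcal U$ and Lebesgue-almost every marked point:*

*(i) $S_{\mathcal W}$ is NP-hard relative to $F$;*

*(ii) $S_{\mathcal R}=\mathbb N\setminus H$.*

Since $\mathcal U$ is open, embedding $\mathbb A$ in the plane also gives an open set of polynomial maps of $\mathbb R^2$, of some fixed degree, with these properties on an absorbing annulus.

In the family (2.1) we can fix the marked point and determine the typical complexity exactly.

**Theorem 3.2 (The typical parameter).** *Keep the partition and the observers of Theorem 3.1, and mark the point $(0,0)$. There exist $m,d$ and a nonempty open set $U\subset\mathbb R^D$ such that, for almost every $a\in U$, the language $S_{\mathcal W}(a)$ is NP-complete relative to $a$, and $S_{\mathcal R}(a)=\mathbb N\setminus H$.*

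Whether polynomial time is typical in this family is therefore a problem of classical complexity theory.

**Corollary 3.3.** *The following are equivalent:*

*(a) $S_{\mathcal W}(a)$ is polynomial-time decidable relative to $a$ for almost every $a\in U$;*

*(b) the same holds for a set of $a\in U$ of positive measure;*

*(c) $\mathrm{NP}\subseteq\mathrm{BPP}$.*

The undecidability in Theorem 3.1(ii) comes from the dynamics. Pattern observers alone do not produce it.

**Proposition 3.4.** *For almost every logistic map $f_a$, with the critical partition and the critical orbit, the language of every pattern observer is decidable relative to $a$.*

These results have limits. Our maps are non-invertible, as logistic maps are. The partition is not generating, and its size is enormous. Part (ii) quantifies over all words matching a pattern, so it does not give an open set that is Turing complete for single-word observers. The reduction in (i) consults the oracle for $F$, whereas (ii) uses no oracle.

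## 4. Related work

Moore [Mo98] conjectured that universal computation in finite dimension cannot be stable. Cotler and Rezchikov [CR] conjecture that generic smooth maps are not universal, for a notion of simulation different from ours. Turing complete polynomial flows on spheres were built in [CMP], and replicator systems with noncomputable basin probabilities in [Hi]. These are specially chosen systems. Undecidability that survives perturbation is known on unbounded phase spaces [GCB, GZ].

Reachability becomes decidable when it is insensitive to arbitrary small noise [AB]. Blanc [Bl] proves PSPACE-completeness for systems that tolerate noise exponentially small in the size of the input. We perturb the map itself, by a fixed amount in $C^2$, and prove lower bounds for every resulting map. We know of no earlier NP-hardness or undecidability theorem for itineraries that holds on an open set of all smooth self-maps of a compact manifold.

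Delvenne, Kůrka and Blondel [DKB] observe symbolic systems by finite automata. They ask whether *some* word of a regular language occurs. Definition 2.1 is the dual question. Henzinger and Raskin [HR] proved undecidability results for timed automata that are robust to perturbing trajectories.

Several ingredients have antecedents. The feedback in Section 6 is a covering argument of the kind used for blenders [BD] and parablenders [Be]. Compiling an instance into a word is in the spirit of the Solovay–Kitaev theorem [Ki]. Section 7 follows the classical reduction of Post's problem to universality of context-free languages. The use of many parallel runs as a memory appears for timed automata in [OW]. Admissible curves are taken from [Vi].

## 5. Constructing the open set

We build a model map $F_0$ by prescribing inverse branches, and take for $\mathcal U$ a small ball around it.

### Rules

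Put $X=[-10,10]$ and $X^+=[-11,11]$. There are five *states* $q=0,\dots,4$. Let $Z_q\subset Z_q^+$ be the closed arcs centred at $q/5$ with radii $1/20$ and $1/15$.

A *rule* $e$ consists of:

- a letter, which several rules may share;
- a type $q\to q'$;
- a function $g_e(\theta,x)$ on $Z_q^+\times\mathbb R$, affine and increasing in $x$;
- a *guard* $D_e\subset(-9,9)$, which is a finite union of open intervals.

Unless stated otherwise, $D_e=(-9,9)$. The *arithmetic rules* have type $0\to0$ and depend on a large integer $m$:

| letter | function $g_e$ | parameters |
|---|---|---|
| $\kappa$ | $x/2$ | |
| $\xi_c$ | $2(x-c)$ | $c\in\frac18\mathbb Z\cap[-9,9]$ |
| $\beta$ | $x$ | two rules, $\beta_0$ and $\beta_1$ |
| $\zeta_{c_1,c_2}$ | $x_e+\frac{100}m(x+c_1\theta+c_2\theta x)$ | $c_1\in\frac1{400}\mathbb Z\cap[-6,6]$, $c_2\in\frac1{4m}\mathbb Z\cap[-2,2]$ |

The offsets $x_e$ are chosen below. The *stack rules* use other letters and the states $1,\dots,4$, and are listed in Section 7. They are finite in number and do not depend on $m$. Their functions do not depend on $\theta$, and satisfy $|g_e|<2000$ for $|x|\le12$. We take $m$ so large that $m\,\partial_xg_e\ge100$ for all stack rules.

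### The model map

For a rule of type $q\to q'$, choose an arc $J_e\subset\operatorname{int}Z_{q'}$ that $\theta\mapsto m\theta$ maps bijectively onto $Z_q^+$. Let $j_e$ be the inverse of this bijection, and put
$$G_e^0(\theta,x)=(j_e(\theta),g_e(\theta,x)),\qquad Q_e=G_e^0(Z_q^+\times X^+).$$

For each type there are at least $m/10-2$ such arcs. When $m$ is large, each rule other than the $\zeta$-rules can have its own arc. We distribute the $4801(16m+1)$ $\zeta$-rules over further arcs, at most $2\cdot10^6$ to an arc. Rules sharing an arc get rational offsets $x_e\in[0,1/2]$ that are $4000/m$ apart, which is again possible for large $m$. For these rules $|g_e-x_e|<1500/m$ when $|x|\le12$. Hence the *cells* $Q_e$ are pairwise disjoint.

Also choose disjoint arcs $I_c$ of length $4/m$, for $c=-10,\dots,10$, outside all the $Z_q^+$.

Let $h_e(\theta,\cdot)$ be the inverse of $g_e(m\theta,\cdot)$. Let $\psi$ be smooth, supported in $[-12,12]$, with $\psi(x)=x$ on $X^+$ and $|\psi'|\le20$. Let $\chi_e,\chi_c$ be bump functions equal to $1$ on $J_e,I_c$ and supported in slightly larger arcs. Define
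$$F_0(\theta,x)=(m\theta,\varphi(\theta,x)),\qquad \varphi=\sum_e\chi_e(\theta)\,\psi(h_e(\theta,x))+\sum_c\chi_c(\theta)\,(x/2+c).$$
The terms have disjoint supports. Thus $F_0$ maps $\mathbb A$ into its interior, inverts $G^0_e$ on $Q_e$, and satisfies $|\partial_x\varphi|\le m/4$.

For each letter $\omega$, the atom $B_\omega$ is the union of the sets $\operatorname{int}Q_e\cap(\mathbb T\times D_e)$ over the rules with letter $\omega$. The rest of $\mathbb A$ forms one more atom, whose letter we never use. Finally, set
$$\mathcal U=\{F:\ \|F-F_0\|_{C^2}<\varepsilon\}.$$
The number $\varepsilon>0$ is chosen last, as small as needed. The constants $C$, and those implied by $O(\cdot)$, depend only on $F_0$.

### Clouds

Let $F\in\mathcal U$ and let $e$ have type $q\to q'$. Then $F|_{Q_e}$ is an embedding. Its image contains $Z_q\times X$ and meets $Z_{\tilde q}\times X$ for no other state $\tilde q$. We obtain an inverse branch
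$$G_e:Z_q\times X\to\operatorname{int}Q_e,\qquad \|G_e-G_e^0\|_{C^2}=O(\varepsilon).$$

A *program* is a word $u$ in the letters of the rules. Its *cloud* $\mathcal C(u)$ is the open set of points whose itinerary begins with the **reversal** of $u$. Thus $\mathcal C(\omega)=B_\omega$, and
$$\mathcal C(u\omega)=\bigcup_e\ G_e\big(\mathcal C(u)\cap(Z_q\times X)\big)\cap(\mathbb T\times D_e),\tag{5.1}$$
where $e$ runs over the rules with letter $\omega$, and $q$ is the initial state of $e$.

We say that a point with $\theta\in Z_q$ is *in state* $q$. By (5.1), reading a letter moves each point by every rule with that letter which starts from its state. An image *survives* if it lies in the guard.

**Lemma 5.1.** *Let $F\in\mathcal U$. For every $x$ and almost every $\theta$, the closure of the orbit of $(\theta,x)$ contains $\mathbb T\times X$.*

*Proof.* We work in the universal cover. Call a graph $x=\gamma(\theta)$ *admissible* if $|\gamma'|\le\Lambda$ and $|\gamma''|\le\Lambda'$. Since $|\partial_x\varphi|\le m/4$, we can fix $\Lambda$, and then $\Lambda'$, so that for small $\varepsilon$ the map $F$ takes admissible curves to admissible curves. It stretches $\theta$ along them by a factor in $[m-1,m+1]$, whose derivative is bounded. Hence $F^k$ has bounded distortion, uniformly in $k$, on any horizontal segment whose image has $\theta$-length $2$.

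Let $O$ be a ball centred at $p\in\mathbb T\times X$. Each point $(\theta,x)\in\mathbb T\times X$ has a preimage in $I_c\times X$, where $c$ is an integer nearest to $x$. We can choose this preimage at distance more than $1/m$ from the ends of $I_c$. Iterating gives an orbit segment $p_0,\dots,p_n=p$ in which $p_0,\dots,p_{n-1}$ are such preimages.

An admissible curve over the interval of radius $1/m$ about $\theta(p_j)$ is mapped across the interval of radius $1/2$ about $\theta(p_{j+1})$. So every admissible curve of $\theta$-length $2$ contains a point whose $j$-th iterate is within $1/m$ of $p_j$ in $\theta$ for $j<n$, and has the same $\theta$ as $p_n$ for $j=n$. The differences $\Delta_j$ between the two orbits satisfy
$$\Delta\theta_{j+1}=m\Delta\theta_j+O(\varepsilon|\Delta_j|),\qquad \Delta x_{j+1}=\tfrac12\Delta x_j+O(\varepsilon|\Delta_j|).$$
The inequality $|\Delta\theta_j|>|\Delta x_j|$ would persist until time $n$, so it never holds. Therefore $|\Delta_n|\le4000\,(2/3)^n$.

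Fix $n$ large. Since $F^n$ is Lipschitz, it maps a definite fraction of every admissible curve of $\theta$-length $2$ into $O$. By bounded distortion, the set of points of a horizontal circle whose orbits miss $O$ has no density point. It is therefore null. Now let $O$ run over a countable basis. ∎

Call a marked point *typical* if its orbit closure contains $\mathbb T\times X$. For a typical marked point,
$$\text{the reversal of }u\text{ occurs}\iff\mathcal C(u)\ne\emptyset.\tag{5.2}$$
We prove Theorem 3.1 for all typical marked points.

## 6. Subset sums: proof of Theorem 3.1(i)

Let $w_n$ be the reversal of $\beta u$, where $u$ is the $n$-th word in the arithmetic letters in length-lexicographic order. This defines $\mathcal W$. All rules in this section are arithmetic, and vectors are written in the order $(\theta,x)$.

### Needles

The matrix $DG_e^0$ is triangular, with diagonal entries $1/m$ and $\partial_xg_e\ge90/m$. Hence $DG_e(P)$ sends a vector $v(s,1)$ with small slope $s$ to $v'(s',1)$, where
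$$v'/v=\partial_xg_e+O(\varepsilon+|s|),\qquad |s'|\le|s|/4+O(\varepsilon).$$
Moreover, $s'$ is Lipschitz in $P$ and $\frac14$-Lipschitz in $s$. For a suitable constant $C_0$, the condition $|s|\le C_0\varepsilon$ is therefore invariant.

A *needle* is a pair $(P,V)$ with $P\in Z_0\times X$ and $V=v(s,1)$, where $v>0$ and $|s|\le C_0\varepsilon$. A rule acts on it by $(P,V)\mapsto(G_e(P),DG_e(P)V)$, and $v'\ge80v/m$. Needles are reference objects and need not lie in the cloud.

**Lemma 6.1 (Linear approximation).** *Let $(P_t,V_t)$, $0\le t\le n$, be the successive images of a needle, with $|x(P_t)|\le2$ and $v_t\le4$. Let $p_0\in Z_0\times X$ satisfy $|p_0-P_0-\tau V_0|\le Ev_0$, and put $h=|\tau|+E$. If $nh$ is less than a small constant, then the images $p_t$ under the same rules satisfy $|x(p_t)|<3$ and*
$$|p_t-P_t-\tau V_t|\le C(E+nh^2)\,v_t .$$

*Proof.* We first show that the product of the derivatives from time $j$ to time $t$ has norm at most $Cv_t/v_j$. Write a transported vector as $a_tV_t+b_t(1,0)$. The derivative at time $t$ sends $(1,0)$ to
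$$(1/m+O(\varepsilon))\,(1,0)+O(1)\,V_{t+1}/v_{t+1}.$$
Since $v_{t+1}\ge80v_t/m$, the quantity $|b_t|/v_t$ at least halves at each step. Also $|a_{t+1}-a_t|=O(|b_t|/v_t)$. Summing gives the bound.

Suppose now that $|p_j-P_j|\le C'hv_j$ for $j<t$. The Taylor remainder at step $j$ is $O(C'^2h^2v_j^2)$. By the bound above, it contributes $O(C'^2h^2v_t)$ at time $t$. The initial error contributes $O(Ev_t)$. If $C'$ is a large constant and $nh$ is small enough, the hypothesis holds at time $t$ as well. The lemma follows by induction. ∎

The next lemma is the main step. Two needles that have been sent to different places can be merged again, in position and in tangent vector, with exponential accuracy.

**Lemma 6.2 (Merging).** *Let $(q^0,V)$ and $(q^1,V)$ be needles with $1\le v\le3$, $|x(q^b)|\le3/2$ and $|x(q^1)-x(q^0)|\le\varepsilon$. Apply the rule $\beta_b$ to $(q^b,V)$. For every $T\ge1$, some sequence of $T$ letters $\zeta$ takes the two resulting needles to $(P^0,V^0)$ and $(P^1,V^1)$ with*
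$$|P^1-P^0|+|V^1-V^0|\le C\,2^{-T}v^0 .$$
*Throughout, both needles satisfy $|x|\le2$ and $v\le4$.*

*Proof.* The last assertion is immediate from the rules. At any moment write
$$P^b=(\theta^b,x^b),\qquad V^b=v^b(s^b,1),\qquad \Delta=P^1-P^0=Y(1,\alpha).$$
Define
$$r=\frac{\det(\Delta,V^1)}{\det(\Delta,V^0)}=\frac{v^1(1-\alpha s^1)}{v^0(1-\alpha s^0)}.$$
Affine maps leave $r$ unchanged, so only second derivatives affect it. We shall maintain the inequalities
$$|\alpha|\le1,\qquad|\log r|\le|Y|.\tag{6.1}$$
They hold just after $\beta$, because then $|Y|\ge1/(2m)$ while $\alpha$ and $\log r$ are $O(\varepsilon)$.

Assume (6.1), and apply $\zeta_{c_1,c_2}$, with branch $G$. We claim that
$$Y'=Y\,(1/m+O(\varepsilon)),\qquad \alpha'=100\big(\alpha+c_1+c_2(x^1+\alpha\theta^0)\big)+O(\varepsilon),\tag{6.2}$$
$$\log r'=\log r+\log\frac{1+c_2\theta^1}{1+c_2\theta^0}+O(\varepsilon|Y|).\tag{6.3}$$

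Formulas (6.2) are exact for the model, and the perturbation changes $\Delta'$ by $O(\varepsilon|Y|)$.

For (6.3), let $M_b=DG(P^b)$, and let $\bar M$ be the mean of $DG$ over the segment $[P^0,P^1]$. Then $\Delta'=\bar M\Delta$. Write $\bar M^{-1}M_b=I+YN_b$. We get
$$\frac{\det(\Delta',M_bV^b)}{\det(\Delta,V^b)}=(1+Yk_b)\det\bar M,\qquad k_b=\frac{\det\big((1,\alpha),\,N_b(s^b,1)\big)}{1-\alpha s^b}.$$
Thus $r'/r=(1+Yk_1)/(1+Yk_0)$.

The matrix $N_b$ is $\bar M^{-1}$ times an average of $D^2G$ applied to bounded multiples of $(1,\alpha)$. So $k_b$ changes by $O(\varepsilon)$ if we replace $G$ by the model and $s^b$ by $0$. After this replacement,
$$1+Yk_b=\frac{1+c_2\theta^b}{1+c_2\bar\theta},\qquad\bar\theta=\frac{\theta^0+\theta^1}2 .$$
This proves (6.3).

We now choose the letter. The function
$$c_2\mapsto\frac1Y\log\frac{1+c_2\theta^1}{1+c_2\theta^0}$$
vanishes at $0$. Its derivative is $1/((1+c_2\theta^0)(1+c_2\theta^1))$, which lies in $[0.8,1.25]$ for $|c_2|\le2$. So some allowed $c_2$ brings it within $0.16/m$ of $-(\log r)/Y$. Next, $|\alpha+c_2(x^1+\alpha\theta^0)|\le5.1$, so some allowed $c_1$ cancels this quantity to within $1/800$. For this letter,
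$$|\alpha'|\le\tfrac14,\qquad|\log r'|\le\tfrac14|Y'|.\tag{6.4}$$
Hence (6.1) can be maintained forever.

Take any $T$ letters that maintain (6.1). At the end, $|\Delta|\le(2/m)^T$ and $v^0\ge\frac12(80/m)^T$. At each step the difference of slopes $|s^1-s^0|$ is replaced by at most $|s^1-s^0|/4+C|Y|$, so it ends up $O(2^{-T})$. The formula for $r$ now gives $v^1/v^0=1+O(2^{-T})$. ∎

### The reduction

An instance of SUBSET SUM consists of positive integers $z_1,\dots,z_n$ and a target $z_0$. We may assume that $0\le z_0\le S=\sum_{j\ge1}z_j$. For a large integer constant $C_1$, put
$$\ell=C_1(n+\lceil\log_2S\rceil),\qquad\delta=2^{-\ell},\qquad T=4\ell .$$

We build a program in $n$ blocks, keeping the following invariant.

> After $i$ blocks we have a needle $(P,V)$ with $|x(P)|\le1$ and $1\le v\le3$. The cloud is a union of nonempty sets $\mathcal C_{\mathbf b}$, for $\mathbf b\in\{0,1\}^i$. Each $\mathcal C_{\mathbf b}$ lies within $E_i$ of $P+\delta\,\Sigma_{\mathbf b}V$, where $\Sigma_{\mathbf b}=\sum_{j\le i}b_jz_j$.

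*Start.* Begin with $\beta\kappa^T$. Let $P$ be the image of a fixed rational point of $B_\beta$ with $x=0$, and let $V=(0,1)$. Since $G_\kappa$ is $0.6$-Lipschitz, the invariant holds with $E_0\le C\delta^2$.

*Block $i+1$.* Put $q^0=P$ and $q^1=P-\delta z_{i+1}V$. Append $\beta$, followed by the $T$ letters of Lemma 6.2. Then append letters $\xi_c$, each with $c$ within $1/8$ of the current value of $x(P^0)$, until $v^0\in[1,3]$. This takes $O(T)$ letters. The new needle is $(P^0,V^0)$.

To check the invariant, assume that $E_i\le\delta^{3/2}$. For each $b\in\{0,1\}$, the set $\mathcal C_{\mathbf b}$ lies within $E_i$ of $q^b+\tau V$, where
$$\tau=\delta(\Sigma_{\mathbf b}+bz_{i+1})\le\delta S .$$
Follow this set through $\beta_b$ and the letters $\zeta$. By Lemma 6.1, it survives and ends within $C(E_i+T\delta^2S^2)v^b$ of $P^b+\tau V^b$. By Lemma 6.2, it is within $C(E_i+T\delta^2S^2)v^0$ of $P^0+\tau V^0$. Applying Lemma 6.1 once more, to the letters $\xi$, gives the invariant with
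$$E_{i+1}\le C(E_i+T\delta^2S^2).$$
Thus $E_i\le C^{i+1}TS^2\delta^2$. If $C_1$ is large, this is at most $\delta^{3/2}$ for all $i\le n$, and all the smallness hypotheses used above hold.

*Test.* Let $P^*=P+\delta z_0V$. Append $\lceil6\ell/5\rceil$ letters $\xi_c$, each with $c$ within $1/8$ of the $x$-coordinate of the current image of $P^*$. These images keep $|x|\le1$.

Suppose that $\Sigma_{\mathbf b}=z_0$. The branches $G_\xi$ are $2.1$-Lipschitz, so $\mathcal C_{\mathbf b}$ stays within $2.1^{\lceil6\ell/5\rceil}\delta^{3/2}<1$ of the image of $P^*$. It survives.

Suppose that $\Sigma_{\mathbf b}\neq z_0$. Then each point of $\mathcal C_{\mathbf b}$ differs from $P^*$ by a vector with $|\Delta\theta|\le|\Delta x|$ and $|\Delta x|\ge\delta/2$. Each letter preserves the first inequality and multiplies $|\Delta x|$ by at least $1.9$. Since $1.9^{6\ell/5}\delta/2>20$, the point does not survive.

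The final cloud is therefore nonempty exactly when the instance is solvable. By (5.2), this is exactly when the reversed program occurs.

*Running time.* The program has length $O(nT)$. To compute $G_e(y)$ from the oracle, iterate
$$p\mapsto p+G_e^0(y)-G_e^0(F(p)).$$
This is a contraction near $G^0_e(y)$, with fixed point $G_e(y)$. Derivatives are computed by finite differences, using the $C^2$ bound.

Errors grow by at most a constant factor per letter, and we divide only by numbers of modulus at least $C^{-T}$. So $O(nT)$ digits determine the needles, $\alpha'$ and $(\log r')/Y'$ to any fixed accuracy. The gap between (6.4) and (6.1) lets us find a suitable letter $\zeta$ by trying all of them. The choices of the letters $\xi$ have similar slack. The reduction thus runs in polynomial time. ∎

## 7. Stacks: proof of Theorem 3.1(ii)

We use Post's correspondence problem in the following form. There are an alphabet $\Gamma\ni\#$, finitely many pairs $(y^1_j,y^2_j)$ of nonempty words, and a polynomial-time map $n\mapsto\mathrm{init}(n)\in\Gamma^*$, such that $n\in H$ if and only if
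$$y^1_{j_1}\cdots y^1_{j_r}=\mathrm{init}(n)\,\#\,y^2_{j_1}\cdots y^2_{j_r}\tag{7.1}$$
for some $j_1,\dots,j_r$. This is the construction of [Si, §5.2], applied to a universal machine. In that construction only the first pair depends on the input.

### The stack rules

Let $\diamond$ be a new symbol. Encode the symbols of $\Gamma\cup\{\diamond\}$ by distinct words $\langle\cdot\rangle$ of a common length over $\{1,-1\}$. Each *push letter* carries a pair of words over $\{1,-1\}$:
$$\pi_j:(\langle y^1_j\rangle,\langle y^2_j\rangle),\qquad\iota:(\emptyset,11\langle\diamond\rangle),\qquad\iota_\gamma:(\emptyset,\langle\gamma\rangle)\ \ (\gamma\in\Gamma),\qquad\iota':(11\langle\diamond\rangle,\langle\#\rangle).$$
Let $K$ be the greatest length of these words. Put
$$\eta=10^{-8}\,100^{-K},\qquad W_0=[-0.02,0.02],\qquad W_{\sigma}=[\sigma-10^{-3},\sigma+10^{-3}]\quad(\sigma=\pm1).$$

The states $i=1,2$ hold two stacks, state $3$ creates new points, and state $4$ records an error. The rules are as follows.

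- The *start letter* $\vdash$ has one rule, $3\to3$ with $g=x/2$.
- A *push letter* has the rule $3\to3$ with $g=x/2$. If its $i$-th word $\sigma_1\cdots\sigma_k$ is nonempty, it also has the rule $i\to i$ with $g=100^{-k}x$. In that case it has, for each $j=1,\dots,k$, a rule $3\to i$ with $g=\sigma_j100^{j-k}+\eta x$.
- A *pop letter* is a tuple $(\sigma,\lambda_1,\tau_1,\lambda_2,\tau_2)$, where $\sigma=\pm1$, $\lambda_i\in10^{-3}\mathbb Z\cap[80,120]$ and $\tau_i\in10^{-7}\mathbb Z\cap W_0$. We say that it *announces* $\sigma$. It has the rules $i\to i$ with $g=\lambda_i(x-\tau_i)$. It has the rules $i\to4$ with $g=x/2$ and guard $\{|x|<9:\ 2x\notin W_0\cup W_\sigma\}$. It also has the rule $4\to4$ with $g=x/2$.
- The *end letter* $\dashv$ has the rules $i\to4$ with $g=x/2$ and guard $\{|x|<9:\ 2x\notin W_0\}$. It also has the rule $4\to4$ with $g=x/2$.

If $\mathrm{init}(n)=\gamma_1\cdots\gamma_l$, let $R_n$ match the reversals of the programs
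$$\vdash\ \iota\,\iota_{\gamma_1}\cdots\iota_{\gamma_l}\,\iota'\ (\text{letters }\pi_j)^*\ (\text{pop letters})^*\ \dashv.\tag{7.2}$$
This defines $\mathcal R$. By (5.2), we must show that some program (7.2) has an empty cloud if and only if $n\in H$.

### The geometry of a stack

Fix a program (7.2) and $i\in\{1,2\}$. Let $\sigma_1\cdots\sigma_h$ be the concatenation of the $i$-th words of its push letters. The points created by the rule for $\sigma_k$, together with their later images in state $i$, form *level* $k$.

Suppose that $h'$ levels have been created so far, and that no pop letter has been read. Then each level $k\le h'$ is nonempty, and its points satisfy
$$|x-\sigma_k100^{k-h'}|\le10\eta.\tag{7.3}$$
Indeed, this holds at creation, and later push letters contract the errors while adding only $O(\varepsilon)$.

For deep levels (7.3) says nothing useful, since the error is far greater than the signal. The information is kept in ratios.

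**Lemma 7.1 (Distortion).** *Let $p,q,\tilde q$ be in state $i$ at some moment before the first pop letter. Suppose that $d=x(q)-x(p)$ and $\tilde d=x(\tilde q)-x(p)$ have modulus at least $\frac12100^{-K}$. As long as the three points survive in state $i$, the ratio $d/\tilde d$ stays within a factor $1+O(\varepsilon)$ of its initial value.*

*Proof.* Write $q-p=d(s,1)$ and $\tilde q-p=\tilde d(\tilde s,1)$. The initial slopes are $O(1)$. Each branch $i\to i$ has derivative $\operatorname{diag}(1/m,\lambda)+O(\varepsilon)$, with $m\lambda\ge100$. So the slopes stay bounded, and $d'/d=\lambda+O(\varepsilon)$.

Hence $|d|$ decreases geometrically during the push letters and increases geometrically during the pop letters. It never exceeds $18$. The same is true of $|\tilde d|$. So the sum of $|d|+|\tilde d|$ over all times is $O(1)$.

The model branches are affine, so $D^2G_e=O(\varepsilon)$. The means of $DG_e$ over $[p,q]$ and $[p,\tilde q]$ therefore differ by $O(\varepsilon)(|d|+|\tilde d|)$. It follows that
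$$|s'-\tilde s'|\le\tfrac12|s-\tilde s|+O(\varepsilon)(|d|+|\tilde d|),$$
$$\Big|\log\frac{d'}{d}-\log\frac{\tilde d'}{\tilde d}\Big|\le O(\varepsilon)\big(|s-\tilde s|+|d|+|\tilde d|\big).$$
By the first inequality, the sum of $|s-\tilde s|$ over all times is $O(1)$. Summing the second proves the lemma. ∎

Choose a point $p_k$ in each level, follow it in time, and put $d_k=x(p_k)-x(p_1)$. As long as the points concerned survive in state $i$, we have
$$\operatorname{sign}d_k=\sigma_k\quad(2\le k\le h),\qquad 0.98\le100\,|d_k/d_{k+1}|\le1.02\quad(2\le k<h).\tag{7.4}$$
Likewise, for all $p$ in level $k\ge2$ and all $p'$ in level $1$,
$$|x(p)-x(p')-d_k|\le10^{-5}|d_k|.\tag{7.5}$$

To see this, use (7.3) at the moment when the highest level involved is created. It gives the correct sign, the range $[0.989,1.011]$ in (7.4), and the constant $10^{-6}$ in (7.5). Signs are preserved because $d'/d>0$. The rest follows from Lemma 7.1, applied to the triple $(p_1,p_k,p_{k+1})$ for (7.4), and to $(p_1,p_k,p)$ and $(p,p_1,p')$ for (7.5).

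### An empty cloud gives a solution

Suppose that the final cloud is empty. Points in state $4$ survive all remaining letters, so no point ever enters state $4$.

Let $W^+$ denote the $10^{-5}$-neighbourhood of $W$. Just before a pop letter announcing $\sigma$, every point in state $i$ must then lie in $W_0^+\cup W_\sigma^+$. Just before $\dashv$, it must lie in $W_0^+$. Points in $W_0^+$ survive a pop letter in state $i$.

We prove the following for $k=h,h-1,\dots,3$ in turn. After $h-k$ pop letters, the points $p_1,\dots,p_k$ survive and $0.7\le|d_k|\le1.3$; moreover, the next letter is a pop letter announcing $\sigma_k$.

For $k=h$, survival and the bound follow from (7.3). Assume them for some $k\ge3$. The points $p_1$ and $p_k$ cannot both lie in $W_0^+$. So the next letter is a pop letter, announcing some $\sigma$.

By (7.4), $0.006\le|d_{k-1}|\le0.014$. This is greater than the length of $W_\sigma^+$, and less than the gap between $W_\sigma^+$ and $W_0^+$. Hence $p_1$ and $p_{k-1}$ both lie in $W_0^+$. So do all $p_j$ with $j<k$, since they are within $0.014$ of $p_1$.

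It follows that $p_k\in W_\sigma^+$. Thus $\sigma=\operatorname{sign}d_k=\sigma_k$ and $0.97\le|d_k|\le1.03$. The points $p_1,\dots,p_{k-1}$ survive the letter. By (7.4) and $80\le\lambda_i\le120$, afterwards $0.7\le|d_{k-1}|\le1.3$. This completes the induction.

The announced sequence therefore begins with $\sigma_h\cdots\sigma_3$, for both stacks. So one of the two words
$$\langle\diamond\,y^1_{j_1}\cdots y^1_{j_r}\rangle,\qquad\langle\diamond\,\mathrm{init}(n)\,\#\,y^2_{j_1}\cdots y^2_{j_r}\rangle$$
is a suffix of the other. The code has constant length, and $\diamond$ appears only at the beginning of each word. The two words are thus equal. This is (7.1), so $n\in H$.

### A solution gives an empty cloud

Let $n\in H$, and use the push letters given by a solution of (7.1). Both stacks then hold the same word $\sigma_1\cdots\sigma_h$. We choose pop letters for $k=h,\dots,2$ so that the following holds in each stack just before the letter with index $k$:

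> The levels present are $1,\dots,k$. Level $k$ lies within $5\cdot10^{-4}$ of $\sigma_k$, and the lower levels lie in $[-0.011,0.011]$.

For $k=h$, this follows from (7.3). Given it for $k$, announce $\sigma_k$. No point enters state $4$. Level $k$ disappears, because $|\lambda_i(x-\tau_i)|>10$ on it.

Take $\tau_i$ within $10^{-7}$ of $x(p_1)$. If $k\ge3$, then $1/|d_{k-1}|\in[96,104]$ by (7.4), and we take $\lambda_i$ within $10^{-3}$ of this number. If $k=2$, take $\lambda_i=100$. By (7.4) and (7.5), the letter has the following effects:

- it sends level $1$ into $[-0.002,0.002]$;
- if $k\ge3$, it sends level $k-1$ to within $10^{-4}$ of $\sigma_{k-1}$;
- it sends the levels in between into $[-0.011,0.011]$.

So the condition is maintained. The points in state $3$ disappear at the first pop letter. After the last one, only level $1$ remains in each stack, and the letter $\dashv$ removes it. The cloud is empty. ∎

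## 8. The typical parameter: proof of Theorem 3.2 and Corollary 3.3

Take $m$ as in Section 5, and let $U=\{a:\ F_a|_{\mathbb A}\in\mathcal U\}$. This set is open. It is nonempty for large $d$, by Weierstrass approximation in $C^2$. An oracle for $a$ provides one for $F_a$ at polynomial cost.

We use the following consequence of Fubini's theorem twice. Let $a\mapsto a^t$ be a one-parameter group of affine maps of $\mathbb R^D$, and let $E\subset U$ be Borel. Suppose that for each $a\in U$ we have $a^t\notin E$ for almost all small $t$. Then every orbit of the group spends zero time in $E$. So some affine image of $E$ is null, and hence $E$ is null.

*The marked point.* Conjugation by the rotations $(\theta,x)\mapsto(\theta-t,x)$ acts affinely on the parameters. The point $(0,0)$ is typical for $F_{a^t}$ exactly when $(t,0)$ is typical for $F_a$. By Lemma 5.1, $(0,0)$ is therefore typical for almost every $a\in U$. For these parameters, both conclusions of Theorem 3.1 hold.

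*Membership in NP.* Let $u=u_1\cdots u_n$ be an arithmetic program with $u_1=\beta$. A *chain* is a sequence $p_1,\dots,p_n$ in $Z_0\times X$ such that $\theta(p_1)\in\operatorname{int}(J_{\beta_0}\cup J_{\beta_1})$, and each $p_{j+1}$ is the image of $p_j$ under a rule with letter $u_{j+1}$. Define
$$\rho_u(a)=\inf_{\text{chains}}\ \max_j|x(p_j)|.$$
By (5.1), $\mathcal C(u)\neq\emptyset$ if and only if $\rho_u(a)<9$.

Now let $a\mapsto a^t$ be conjugation by $(\theta,x)\mapsto(\theta,e^tx)$, which acts linearly on the parameters. The images of the branches $G_e$ lie in compact subsets of the open cells. So for small $t$, independent of $u$, the conjugacy matches the chains of $F_a$ and $F_{a^t}$ that stay in $|x|\le9.8$. Hence $\rho_u(a^t)=e^t\rho_u(a)$ whenever either side is at most $9.5$.

Let $N$ be the number of arithmetic letters. The set of small $t$ with $|\rho_u(a^t)-9|<(2N)^{-|u|}$ has measure $O((2N)^{-|u|})$. This is summable over $u$. By Borel–Cantelli and the Fubini argument above, almost every $a\in U$ satisfies
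$$|\rho_u(a)-9|\ge(2N)^{-|u|}\quad\text{for all but finitely many }u .$$

For such $a$ and $u$, a nonempty cloud has a chain with $|x(p_j)|\le9-\frac12(2N)^{-|u|}$ for all $j$. The branches are Lipschitz. So we may take $p_1$ dyadic with $O(|u|)$ digits, at the cost of half of this margin.

The point $p_1$ and the list of rules form a certificate. It can be checked in polynomial time from an approximation of $a$ to $C|u|$ digits. The finitely many exceptional programs are stored in a table. This proves Theorem 3.2. ∎

*Proof of Corollary 3.3.* Clearly (a) implies (b).

Assume (b). There are countably many clocked polynomial-time oracle machines. By Theorem 3.2, one of them decides SUBSET SUM from the binary digits of $a$, for a set of $a$ of positive measure. By the density theorem, this set fills at least $2/3$ of some dyadic cube. Drawing the remaining digits of $a$ at random gives a BPP algorithm. Hence (c) holds.

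Assume (c). Given $u$ and the first $C|u|$ digits of $a$, the existence of a certificate is an NP question. So it has a randomized polynomial-time algorithm with error at most $(2N)^{-|u|}$. Use later digits of $a$ as its coin tosses. By Borel–Cantelli, for almost every $a$ it errs on only finitely many $u$.

Finally, almost every real number $y$ satisfies $\operatorname{dist}(2^ky,\mathbb Z)\ge2^{-k}$ for all large $k$. So for almost every $a$, the digits can be recovered in polynomial time from any oracle. This gives (a). ∎

## 9. Patterns in the logistic family: proof of Proposition 3.4

Let $K(a)$ be the kneading sequence, $c=1/2$, and $c_j=f_a^j(c)$. If $K(a)$ is eventually periodic, its subwords form a regular language, and inclusion of regular languages is decidable.

For almost every other parameter, Lyubich's theorem [Ly], as stated in [RY, §5], shows that the critical orbit is dense in a cycle of $k$ intervals. Let $A$ be their union. The endpoints of $A$ are among $c_1,\dots,c_{2k}$. The points $c_j$ are distinct, so any two can be compared using the oracle.

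For words $u$, define sets $A(u)$ as follows. Put $A(\emptyset)=A$. Let $A(u\sigma)$ be the image under $f_a$ of the closure of the part of $\operatorname{int}A(u)$ on side $\sigma$ of $c$. Each $A(u)$ is a computable union of at most $k$ intervals, with endpoints among the $c_j$. By density of the critical orbit, $u$ occurs if and only if $A(u)\ne\emptyset$.

Given a pattern, take a finite automaton for it in which every state lies on an accepting path. Enumerate the pairs (state, $A(u)$) that can be reached from the initial state. Answer *no* if an empty $A(u)$ appears. Answer *yes* if, before this happens, the list of pairs becomes closed under all transitions. Both answers are correct, so it remains to show that the search stops.

Suppose it does not. Then endpoints $c_j$ with arbitrarily large $j$ appear. Each descends from some $c_i$ with $1\le i\le2k$, and the last $j-i$ letters of $u$ are then the beginning of the itinerary of $c_i$. Let $\mathcal Y$ be the sofic shift of labels of infinite paths in the automaton. It follows that $\mathcal Y$ contains the itinerary of some $c_i$. Since the critical point is recurrent, $K(a)\in\mathcal Y$.

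All words of $\mathcal Y$ occur in $K(a)$, and $K(a)$ dominates its shifts in the parity-lexicographic order [MT]. So $K(a)$ is the greatest element of $\mathcal Y$. That element is produced by a greedy procedure which remembers only a parity and a set of states. It is therefore eventually periodic, a contradiction. ∎
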